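\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Stable closed CMC surfaces in $\HH\times\R$]
{Stable closed surfaces of constant mean curvature\\
in $\HH\times\R$ are rotational spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study closed immersed surfaces of constant mean curvature $H$ in the product $\HH\times\R$ of the hyperbolic plane and the line. Such surfaces exist only for $H>1/2$, and for each of these values there is a rotational sphere, which is stable under volume-preserving variations. Souam proved that there are no other stable closed surfaces if $H\geq 1/\sqrt2$. The range $1/2<H<1/\sqrt2$ was left open.

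We complete the classification. For every $H$, we prove that a closed surface which is not a rotational sphere has Morse index at least two, and is therefore unstable. No assumption is made on genus, embeddedness or symmetry. The proof combines two explicit test functions with two integral identities, one of which expresses the vanishing of the vertical flux.
\end{abstract}

\maketitle

\section{Introduction}

Surfaces of constant mean curvature (CMC) are the critical points of area under a volume constraint. They model soap bubbles, and only the stable ones, for which the second variation is nonnegative under this constraint, can be local minimizers. The classification of stable CMC surfaces in a given ambient space is a basic problem of the theory (see the survey \cite{MPR}).

In Euclidean space there are many closed immersed CMC surfaces of positive genus \cite{Wente,Kapouleas}. Barbosa and do Carmo \cite{BC} proved that all of them are unstable, so that the round sphere is the only stable closed CMC surface. Together with Eschenburg \cite{BCE}, they obtained the same conclusion in the other simply connected space forms. These proofs use a test function which vanishes on totally umbilical spheres.

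In other homogeneous three-manifolds the CMC spheres are in general not umbilical. Stability has been studied there mainly through meromorphic test functions and harmonic forms. This gives classifications in some ranges of the parameters and genus bounds in others, see \cite{NR,Souam,TU}. A related problem for stable disks with circular boundary was recently treated in \cite{Bueno}.

Our ambient space is $\HH\times\R$. We use the hyperboloid model
\[
\HH=\{x\in\R^{2,1}:\ \langle x,x\rangle=-1,\ x_0>0\},\qquad
\langle x,x\rangle=-x_0^2+x_1^2+x_2^2,
\]
with base point $o=(1,0,0)$. By a {\it closed CMC surface} we mean a smooth immersion $(x,z):\Sigma\to\HH\times\R$ of a compact connected surface without boundary, with a unit normal $N$ whose shape operator $A=\nabla N$ has constant trace $2H$. We write
\[
N=(N_h,c),\qquad N_h\in T_x\HH\subset\R^{2,1},\qquad
\sigma=|N_h|=\sqrt{1-c^2}.
\]
Since $\mathrm{Ric}(N,N)=-\sigma^2$, the Jacobi operator and the second variation are
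\begin{equation}\label{jacobi}
L=\Delta+|A|^2-\sigma^2,\qquad
Q(\varphi)=-\int_\Sigma\varphi\, L\varphi\,d\Sigma .
\end{equation}
The surface is {\it stable} if $Q(\varphi)\geq0$ for every smooth $\varphi$ with $\int_\Sigma\varphi\,d\Sigma=0$.

Hsiang and Hsiang \cite{HH} described the rotational CMC spheres of $\HH\times\R$. They showed that these spheres solve the isoperimetric problem and are the only closed embedded CMC surfaces. Abresch and Rosenberg \cite{AR} proved that they are also the only immersed ones of genus zero. The analogue of the theorem of Barbosa and do Carmo was taken up by Souam \cite{Souam}. He proved that a stable closed CMC surface is a rotational sphere if $H\geq1/\sqrt2$, and bounded its genus if $H\geq1/\sqrt3$. To our knowledge, the classification has since remained open for $1/2<H<1/\sqrt2$. The threshold comes from the Gauss--Bonnet formula, which gives
\begin{equation}\label{GB}
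Q(1)=8\pi\big(1-\mathrm{genus}(\Sigma)\big)-\int_\Sigma(4H^2-1-c^2)\,d\Sigma .
\end{equation}
The last integrand changes sign when $1<4H^2<2$.

Here we obtain the classification for all $H$, by an argument in which the genus plays no role. Our test functions are the two spatial components of the map $x-N_h/(2H)$. The sum of their second variations is the integral of a quadratic form in two $1$-forms on $\Sigma$. This quadratic form is indefinite. We show that it becomes semidefinite after the addition of two expressions whose integrals vanish on every closed CMC surface.

Section 2 recalls the rotational spheres and fixes notation. Section 3 states the results on the Morse index and on stability, and Section 4 contains the proof of the index estimate.

\section{Closed CMC surfaces and rotational spheres}

At a point farthest from the axis $\{o\}\times\R$, a closed surface touches a vertical cylinder of some radius $\rho$ from the inside. This cylinder has mean curvature $\frac12\coth\rho$. Hence every closed CMC surface has $|H|>1/2$. We choose $N$ so that $H>1/2$, and set
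\begin{equation}\label{asb}
a=\frac1{2H}\in(0,1),\qquad s=a\sigma,\qquad
b=\sqrt{1-s^2}=\sqrt{1-a^2+a^2c^2}.
\end{equation}
We write $b(t)=\sqrt{1-a^2+a^2t^2}$ when the argument is not $c$. Note that
\[
b\geq\sqrt{1-a^2}>0,\qquad |c|\leq b .
\]

The following description of the rotational spheres is due to Hsiang and Hsiang \cite{HH}. See also \cite{AR}, and \cite{Souam} for stability.

\begin{lemma}\label{spheres}
Let $H>1/2$. The set $\mathcal S_H$ of all $(x,z)\in\HH\times\R$ such that
\begin{equation}\label{profile}
\tanh\frac{\dist(x,o)}2=a\sqrt{1-c^2},\qquad
z=2a\int_0^c\frac{dt}{b(t)^2}
\end{equation}
for some $c\in[-1,1]$ is a smooth embedded sphere of constant mean curvature $H$, and it is stable.
\end{lemma}

We call $\Sigma$ a {\it rotational sphere} if it is mapped diffeomorphically onto an isometric copy of $\mathcal S_H$.

For an arbitrary closed CMC surface, let $\Sigma'=\{\sigma>0\}$. We have $|\nabla z|=\sigma$ and $\Delta z=-2Hc$. Thus, at each point of $\Sigma\setminus\Sigma'$, the gradient of $z$ vanishes and its Hessian does not. It follows that $\Sigma\setminus\Sigma'$ is locally contained in a smooth curve, so $\Sigma'$ is open, dense and of full measure.

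\section{Main results}

The operator $-L$ has discrete spectrum $\lambda_1<\lambda_2\leq\dots$, and its first eigenfunction can be chosen positive. The {\it Morse index} $n(\Sigma)$ is the number of negative eigenvalues, counted with multiplicity. No volume constraint is imposed in this definition. Consider the smooth map
\begin{equation}\label{F}
F=(F_0,F_1,F_2)=x-aN_h:\ \Sigma\to\R^{2,1}.
\end{equation}
It satisfies $\langle F,F\rangle=-b^2$ and $\langle F,x\rangle=-1$, so it takes values in the open future cone.

\begin{theorem}\label{thm1}
Let $\Sigma$ be a closed CMC surface in $\HH\times\R$. Then\\
(i) $n(\Sigma)=1$ if $\Sigma$ is a rotational sphere;\\
(ii) $n(\Sigma)\geq2$ otherwise.\\
Moreover,
\begin{equation}\label{trace}
Q(F_1)+Q(F_2)\leq0,
\end{equation}
and equality is possible only if $\Sigma$ is a rotational sphere with axis $\{o\}\times\R$.
\end{theorem}

If $n(\Sigma)\geq2$, the span of the first two eigenfunctions contains a nonzero function of mean zero, and $Q$ is negative on it. Together with Lemma \ref{spheres}, this gives the classification.

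\begin{theorem}\label{thm2}
A closed CMC surface in $\HH\times\R$ is stable if and only if it is a rotational sphere.
\end{theorem}

\begin{remark}
For $H\geq1/\sqrt2$, Theorem \ref{thm2} is due to Souam \cite{Souam}. Our proof uses neither that result nor the uniqueness theorem of \cite{AR}, but several of its ingredients have predecessors. In the limiting case $H=1/2$, the map $F/b$ becomes the hyperbolic Gauss map of Fern\'andez and Mira \cite{FM}. The form $\beta-\alpha$ defined below encodes the quadratic differential of \cite{AR}. The closed form in Lemma \ref{flux} is a version of the flux form of \cite{KKS}. The passage from \eqref{trace} to the index is the center of mass argument of Hersch \cite{Hersch}, compare \cite{EI}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

We work in a moving frame on $\Sigma'$. Write $c=\sin\psi$ and $\sigma=\cos\psi$ with $|\psi|<\pi/2$. Let $\omega=N_h/\sigma$, and let $\tau\in T_x\HH$ be the unit vector orthogonal to $\omega$ with $\det(x,\omega,\tau)=1$. The vectors
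\[
e_1=(-c\,\omega,\sigma),\qquad e_2=(\tau,0)
\]
form an orthonormal frame of $\Sigma'$. Let $\theta^1,\theta^2$ be the dual coframe. Since $(N,e_1,e_2)$ has constant orientation, we can orient $\Sigma$ so that $d\Sigma=\theta^1\wedge\theta^2$. Then $*\theta^1=\theta^2$ and $*\theta^2=-\theta^1$. With $\varpi=\langle d\omega,\tau\rangle$, we have
\begin{equation}\label{frame0}
dx=-c\,\theta^1\omega+\theta^2\tau,\quad
d\omega=-c\,\theta^1x+\varpi\tau,\quad
d\tau=\theta^2x-\varpi\omega,\quad
dz=\sigma\theta^1 .
\end{equation}
From $\nabla N=d\psi\,e_1+\sigma\varpi\,e_2$ we read off
\begin{equation}\label{shape}
d\psi=A_{11}\theta^1+A_{12}\theta^2,\qquad
\sigma\varpi=A_{12}\theta^1+A_{22}\theta^2 .
\end{equation}
Introduce the $1$-forms and vectors
\begin{equation}\label{alphabeta}
\beta=\frac{2a}{b^2}\,d\psi,\qquad \alpha=2\theta^1-\beta,\qquad
\mu=\frac{x-s\omega}b,\qquad \nu=\frac{\omega-sx}b .
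\end{equation}
The forms $\alpha,\beta$ are bounded on $\Sigma'$, the frame $(\mu,\nu,\tau)$ is Lorentz orthonormal with determinant one, and $F=b\mu$. We define the functions $\alpha\cdot\beta$ and $\alpha\times\beta$ by
\[
\alpha\wedge*\beta=(\alpha\cdot\beta)\,d\Sigma,\qquad
\alpha\wedge\beta=(\alpha\times\beta)\,d\Sigma .
\]

\begin{lemma}\label{structure}
On $\Sigma'$ we have
\begin{equation}\label{frame}
d\mu=\eta_1\nu+\eta_2\tau,\qquad
d\nu=\eta_1\mu+\eta_3\tau,\qquad
d\tau=\eta_2\mu-\eta_3\nu,
\end{equation}
where
\begin{equation}\label{eta}
\eta_1=-\frac c2\,\alpha,\qquad
\eta_2=\frac b2*\!\beta,\qquad
\eta_3=\frac b{2s}*\!\alpha .
\end{equation}
Furthermore,
\begin{equation}\label{deta}
d\eta_1=\eta_3\wedge\eta_2,\quad
d\eta_2=\eta_1\wedge\eta_3,\quad
d\eta_3=\eta_1\wedge\eta_2,\quad
d(b\eta_3)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{shape}, $\sigma\varpi+*d\psi=2H\theta^2=\theta^2/a$. Therefore
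\begin{equation}\label{varpi}
\theta^2=\frac{*\alpha+*\beta}2,\qquad
\varpi=\frac{*\alpha+s^2*\!\beta}{2s}.
\end{equation}
The pair $(\mu,\nu)$ is obtained from $(x,\omega)$ by a boost with parameter $-\arctanh s$, and $d\arctanh s=-c\beta/2$. Hence \eqref{frame0} gives \eqref{frame} with
\begin{equation}\label{eta0}
\eta_1=-c\,\theta^1+\frac c2\beta,\qquad
b\eta_2=\theta^2-s\varpi,\qquad
b\eta_3=\varpi-s\theta^2 .
\end{equation}
Substituting \eqref{varpi}, we get \eqref{eta}. The first three equations in \eqref{deta} follow from $d^2\mu=d^2\nu=0$. Since $db=\frac12scb\,\beta$, we also have
\[
d(b\eta_3)=db\wedge\eta_3+b\,\eta_1\wedge\eta_2
=\frac{cb^2}4\,\beta\wedge*\alpha-\frac{cb^2}4\,\alpha\wedge*\beta=0.
\qedhere
\]
\end{proof}

Let $P=\mu_0$, $S=\nu_0$ and $U=\tau_0$ be the time components of the frame. Then $P>0$, $P^2=1+S^2+U^2$, and
\begin{equation}\label{dPSU}
dP=S\eta_1+U\eta_2,\qquad dS=P\eta_1+U\eta_3,\qquad dU=P\eta_2-S\eta_3 .
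\end{equation}
We put $R=\sqrt{1+S^2}$ and use the rescaled quantities
\[
f=bP,\qquad y=bS,\qquad u=bU,\qquad r=bR,\qquad
\delta=b^2+u^2,\qquad m=y^2+u^2 .
\]
They satisfy
\begin{equation}\label{relations}
f^2=b^2+m=r^2+u^2=\delta+y^2,\qquad |y|\leq r,\qquad b\leq r\leq f .
\end{equation}
The proof involves three quadratic forms in $(\alpha,\beta)$, all bounded on $\Sigma'$:
\begin{align}
I&=m\big(|\alpha|^2+|\beta|^2\big)-2sfy\;\alpha\cdot\beta,\label{I}\\
J&=\frac{f|\alpha|^2-2sy\;\alpha\cdot\beta+s^2f|\beta|^2}{\delta}-|\alpha|^2,\label{J}\\
K&=\frac1{f^2}\Big(r|\beta|^2-\frac{cuy}{br}\;\alpha\times\beta\Big).\label{K}
\end{align}
The first of them computes the second variation.

\begin{lemma}\label{secondvar}
We have $Q(F_0)<0$ and
\begin{equation}\label{QI}
Q(F_1)+Q(F_2)=-\frac1{4a^2}\int_{\Sigma'}b^2I\,d\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{structure},
\[
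dF=\frac{scb}2\,\beta\,\mu-\frac{cb}2\,\alpha\,\nu+\frac{b^2}2(*\beta)\,\tau,
\qquad\text{so}\qquad
*dF=sc\,d\tau-a\,\tau\,d\psi .
\]
As $d(sc)=a(\sigma^2-c^2)\,d\psi$, we obtain $d*dF=2a\sigma^2\,d\psi\wedge d\tau$, that is,
\[
\Delta F=\frac{b^3}{2a^2}\big(s^2|\beta|^2\mu-s(\alpha\cdot\beta)\,\nu\big).
\]
The two expressions for $d\tau$ in \eqref{frame0} and \eqref{frame} show that $|\varpi|^2-1=|\eta_3|^2-|\eta_2|^2$. With \eqref{shape}, this yields
\[
|A|^2-\sigma^2=|d\psi|^2+\sigma^2\big(|\eta_3|^2-|\eta_2|^2\big)
=\frac{b^2}{4a^2}\big(|\alpha|^2+(b^2-s^2)|\beta|^2\big).
\]
Since $b^2+s^2=1$, we conclude that
\[
LF=\frac{b^3}{4a^2}\Big(\big(|\alpha|^2+|\beta|^2\big)\mu-2s(\alpha\cdot\beta)\,\nu\Big).
\]
In particular,
\[
F_0\,LF_0=\frac{b^2}{4a^2}\Big(f^2\big(|\alpha|^2+|\beta|^2\big)-2sfy\;\alpha\cdot\beta\Big).
\]
This is positive because $s|y|<f$ and $\alpha+\beta\neq0$, so $Q(F_0)<0$. Finally,
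\[
F_1\,LF_1+F_2\,LF_2=\langle F,LF\rangle+F_0\,LF_0=\frac{b^2}{4a^2}\,I. \qedhere
\]
\end{proof}

The next two lemmas give the integral identities. Our frame is singular where $\sigma=0$, so we apply Stokes' theorem on $\Sigma_\varepsilon=\{\sigma\geq\varepsilon\}$. Since $|\nabla\sigma|\leq|A|$ on $\Sigma'$, the coarea formula shows that the length of $\{\sigma=\varepsilon\}$ is an integrable function of $\varepsilon$. By Sard's theorem, there is thus a sequence of regular values $\varepsilon\to0$ with
\begin{equation}\label{length}
\varepsilon\cdot\mathrm{length}(\partial\Sigma_\varepsilon)\to0 .
\end{equation}
All limits below are taken along this sequence. The function $\psi$ is constant on each circle of $\partial\Sigma_\varepsilon$. Hence, for smooth functions $k$ on $(-\pi/2,\pi/2)$ and $h$ on $\Sigma'$,
\begin{equation}\label{null}
\int_{\partial\Sigma_\varepsilon}k(\psi)\,dh=0,\qquad
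\int_{\Sigma_\varepsilon}k(\psi)\,d\psi\wedge dh=0 .
\end{equation}
The second formula is the first one applied to a primitive of $k$.

\begin{lemma}\label{flux}
We have $\int_{\Sigma'}b^2J\,d\Sigma=0$.
\end{lemma}

\begin{proof}
The cofactors of the Lorentz matrix $(\mu,\nu,\tau)$ satisfy $\nu_1\tau_2-\nu_2\tau_1=P$ and $\mu_1\tau_2-\mu_2\tau_1=S$. Also $\tau_1^2+\tau_2^2=1+U^2$. By \eqref{frame}, the angle $\vartheta=\arg(\tau_1+i\tau_2)$ therefore has differential
\[
d\vartheta=\frac{P\eta_3-S\eta_2}{1+U^2}.
\]
By \eqref{deta}, the form $\Phi=d\vartheta-b\eta_3$ is closed on $\Sigma'$.

We claim that $\Phi=\Phi_0+d\chi$, where $\Phi_0$ extends smoothly to $\Sigma$ and $\chi$ is a bounded smooth function on $\Sigma'$. Fix a global positively oriented orthonormal frame of $\HH$, and let $\vartheta_0$ be the angle of $\tau$ in this frame. Then $\varpi-d\vartheta_0$ is the pullback by $x$ of the connection form of the frame, so it is smooth on $\Sigma$. Both $\vartheta$ and $\vartheta_0$ come from circle-valued functions on the unit tangent bundle $\HH\times\mathbb S^1$, and both have degree one on the fibers. Their difference lifts to a smooth real function on this bundle. Its value $\chi$ at $(x,\tau)$ is bounded because $x(\Sigma)$ is compact. By \eqref{eta0}, $b\eta_3=\varpi-a*dz$, and the claim follows with
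\[
\Phi_0=a*dz-(\varpi-d\vartheta_0).
\]
The form $\Phi_0$ is closed on $\Sigma'$, hence on $\Sigma$.

The function $w=z-a\int_0^cb(t)^{-2}dt$ is smooth on $\Sigma$, and $dw=\sigma\alpha/2$ on $\Sigma'$. Thus $\int_\Sigma dw\wedge\Phi_0=0$, while \eqref{length} gives
\[
\int_{\Sigma_\varepsilon}dw\wedge d\chi=-\int_{\partial\Sigma_\varepsilon}\chi\,dw\to0 .
\]
Consequently $\int_{\Sigma_\varepsilon}dw\wedge\Phi\to0$. Using \eqref{eta}, \eqref{dPSU} and $1+U^2=\delta/b^2$, we compute
\begin{align*}
4a\,dw\wedge\Phi&=b^2\Big(\frac{f|\alpha|^2-sy\;\alpha\cdot\beta}{\delta}-|\alpha|^2\Big)d\Sigma,\\
2s^2\beta\wedge d(\arctan U)&=b^2\,\frac{s^2f|\beta|^2-sy\;\alpha\cdot\beta}{\delta}\,d\Sigma .
\end{align*}
The sum of these forms is $b^2J\,d\Sigma$, and the second has zero integral over $\Sigma_\varepsilon$ by \eqref{null}.
\end{proof}

\begin{lemma}\label{transport}
Let $g$ be a smooth function on $[-1,1]$ with $g(\pm1)=0$, and let $\gamma=c\,g(c)/(1-c^2)$. Then
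\[
\int_{\Sigma'}b^4(1-f)\Big(\frac{\gamma}{r^3}|\alpha|^2-\big(g'(c)+\gamma\big)K\Big)d\Sigma=0 .
\]
\end{lemma}

\begin{proof}
Consider the $1$-forms
\[
\Psi=\frac{P\eta_3+U\eta_1}{R^2}-b\eta_3,\qquad
\Xi=\frac1{P^2}\Big(R\,\eta_2-\frac{US}R\,\eta_1\Big).
\]
By \eqref{deta} and \eqref{dPSU},
\[
d(P\eta_3+U\eta_1)=2S\,\eta_1\wedge\eta_3,\qquad
dS\wedge(P\eta_3+U\eta_1)=R^2\,\eta_1\wedge\eta_3 .
\]
It follows that $\Psi$ is closed and that
\begin{equation}\label{dSPsi}
dS\wedge\Psi=(1-f)\,\eta_1\wedge\eta_3=-\frac{cb}{4s}(1-f)|\alpha|^2\,d\Sigma .
\end{equation}
Formula \eqref{dPSU} also gives
\[
d\Big(\frac U{PR}\Big)=\Xi-\frac S{R^3}(P\eta_3+U\eta_1),\qquad
d\arcsin\frac UP=P\,\Xi-\frac SR\,\eta_3 ,
\]
whence
\begin{equation}\label{gauge}
\frac SR\,\Psi=(1-f)\,\Xi-d\Big(\frac U{PR}\Big)+b\,d\arcsin\frac UP .
\end{equation}

We apply Stokes' theorem to $\Omega=\frac{g(c)}\sigma\frac SR\Psi$ on $\Sigma_\varepsilon$. By \eqref{null}, the last two terms in \eqref{gauge} do not contribute to the boundary integral. The form $\Xi$ is bounded and $g(c)/\sigma=O(\sigma)$, so \eqref{length} implies $\int_{\partial\Sigma_\varepsilon}\Omega\to0$. On the other hand, $d(g/\sigma)=(g'+\gamma)\,d\psi$ and $d(S/R)=R^{-3}dS$. Using \eqref{gauge} and \eqref{null} again, we find
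\[
\int_{\Sigma_\varepsilon}d\Omega
=\int_{\Sigma_\varepsilon}\Big((g'+\gamma)(1-f)\,d\psi\wedge\Xi+\frac{g}{\sigma R^3}\,dS\wedge\Psi\Big).
\]
By \eqref{eta} and \eqref{dSPsi},
\[
d\psi\wedge\Xi=\frac{b^4}{4a}K\,d\Sigma,\qquad
\frac{g}{\sigma R^3}\,dS\wedge\Psi=-\frac{b^4}{4a}(1-f)\frac\gamma{r^3}|\alpha|^2\,d\Sigma .
\]
Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

For real parameters $\ell$ and $\gamma$, define
\begin{equation}\label{T}
T(\ell,\gamma)=I+2\ell J+2(1-f)\Big((b^2-\ell-b^2\gamma)K+\frac{b^2\gamma}{r^3}|\alpha|^2\Big).
\end{equation}
This expression is affine in $(\ell,\gamma)$. We now fix a point of $\Sigma'$ and show that $T$ is nonnegative at the vertices of a triangle in the $(\ell,\gamma)$-plane. Since $(\alpha\cdot\beta)^2+(\alpha\times\beta)^2=|\alpha|^2|\beta|^2$, a form
\begin{equation}\label{form}
C_1|\alpha|^2+C_2|\beta|^2+2C_3\,\alpha\cdot\beta+2C_4\,\alpha\times\beta
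\end{equation}
is nonnegative if $D:=C_1C_2-C_3^2-C_4^2\geq0$ and either $C_1,C_2\geq0$ or $C_2>0$. We write $\kappa=|f-1|$ and note that
\begin{equation}\label{small}
\Big|\frac{cy}{br}\Big|\leq1,\qquad\text{and}\qquad
\kappa\leq1-b<s^2\quad\text{if } f\leq1 .
\end{equation}

\begin{lemma}\label{vertices}
Let $V=y\alpha-sf\beta$, $W=sf\alpha-y\beta$ and $E=|W|^2+u^2|\beta|^2$. Then
\begin{equation}\label{squares}
T(b^2,0)=E+\frac{2b^2}{f\delta}|V|^2+\frac{b^2(f-1)^2(f+2)}f|\alpha|^2,
\end{equation}
and $T(b,0)\geq\frac14T(b^2,0)$.
\end{lemma}

\begin{proof}
By \eqref{relations},
\[
I=E+b^2(f^2-1)|\alpha|^2,\qquad
J=\frac{|V|^2}{f\delta}+\frac{1-f}f|\alpha|^2 .
\]
As $T(b^2,0)=I+2b^2J$, this proves \eqref{squares}. Next,
\[
T(b,0)=T(b^2,0)+2b(1-b)G,\qquad G=J+(f-1)K .
\]

{\it Case $f\leq1$.} We show that $G\geq0$. It has the form \eqref{form} with
\[
C_1=\frac{f-\delta}\delta,\qquad
C_2=\frac{s^2f}\delta-\frac{\kappa r}{f^2},\qquad
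C_3=-\frac{sy}\delta,\qquad
|C_4|\leq\frac{\kappa|u|}{2f^2}.
\]
Since $\delta\leq f^2$ and $r\leq f$, we have $C_2\geq(s^2-\kappa)/f>0$. Moreover,
\[
\delta D=\kappa\Big(s^2-\frac{(f-\delta)r}{f^2}\Big)-\delta C_4^2 .
\]
We have $\delta/f\geq b^2$, so the expression in parentheses is at least $s^2(1-r/f)$. Also
\[
\delta C_4^2\leq\frac{\kappa^2u^2}{4f^2}\leq\frac{\kappa^2}2\Big(1-\frac rf\Big).
\]
Hence $D\geq0$ by \eqref{small}.

{\it Case $f\geq1$.} Write $G=G_1+G_2+G_3$, where
\[
G_1=\frac1f\Big(\frac{|V|^2}\delta+\kappa|\beta|^2-\kappa|\alpha|^2\Big),\quad
G_2=-\frac{\kappa(f-r)}{f^2}|\beta|^2,\quad
G_3=-\frac{\kappa\,cuy}{brf^2}\;\alpha\times\beta .
\]
We use the elementary bounds
\[
2b(1-b)\leq\min\{s^2,\tfrac12\},\qquad
\frac\kappa{f^2}\leq\frac14,\qquad \frac{f^2-1}{f^3}\leq\frac12 .
\]
Minimizing $G_1$ over $\beta$ gives
\[
G_1\geq\frac\kappa f\Big(\frac{y^2}{s^2f^2+\kappa\delta}-1\Big)|\alpha|^2
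=-\frac{\kappa(\delta-b^2f)}{s^2f^2+\kappa\delta}|\alpha|^2 .
\]
Thus $G_1\geq0$ if $\delta\leq b^2f$. Suppose that $\delta>b^2f$. Then $0<\delta-b^2f\leq u^2$. Since $m=s^2f^2+b^2\kappa(f+1)$, we also have $s^2f^2+\kappa\delta\geq fm/(f+1)$. The Cauchy--Schwarz inequality yields
\[
sf|u||\alpha|\leq|u||W|+|y||u||\beta|\leq\sqrt{mE}.
\]
Combining these bounds, we get $G_1\geq-(f^2-1)E/(s^2f^3)$. In either situation,
\[
2b(1-b)G_1\geq-E/2 .
\]
Next, $f-r=u^2/(f+r)\leq u^2$, so $2b(1-b)G_2\geq-E/8$. Finally, $sf\,\alpha\times\beta=W\times\beta$, so $|u|\,|\alpha\times\beta|\leq E/(2sf)$ and $2b(1-b)G_3\geq-E/8$. Altogether,
\[
T(b,0)\geq T(b^2,0)-\tfrac34E\geq\tfrac14T(b^2,0).\qedhere
\]
\end{proof}

\begin{lemma}\label{third}
Let $\gamma_c=|c|/(1+|c|)$. Then $T(0,\gamma_c)\geq0$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_c$. Then $(1-\gamma)|c|=\gamma$ and $\gamma\leq b/(1+b)$. Put
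\[
k_1=\frac{2\gamma}{r^3},\qquad k_2=\frac{2(1-\gamma)r}{f^2}.
\]
The expression $T(0,\gamma)$ has the form \eqref{form} with
\[
C_1=m+b^2(1-f)k_1,\quad C_2=m+b^2(1-f)k_2,\quad
C_3=-sfy,\quad |C_4|\leq\frac{b\kappa\gamma|u|}{f^2}.
\]
We have $m^2-s^2f^2y^2=s^2f^2u^2+b^2m(f^2-1)$. Dropping the term $b^4\kappa^2k_1k_2\geq0$ and using $u^2\leq m$, we obtain
\begin{equation}\label{det}
D\geq s^2f^2u^2+b^2m(1-f)(k_1+k_2-1-f)-\frac{b^2m\kappa^2\gamma^2}{f^4}.
\end{equation}

{\it Case $f\leq1$.} Here $C_1,C_2\geq0$. Since $\gamma\leq b\leq r\leq f$,
\[
k_1\geq\frac{2\gamma}{f^3}\geq2\gamma+\frac{\gamma\kappa}{f^3}
\geq2\gamma+\frac{\gamma^2\kappa}{f^4},
\]
and
\[
k_2\geq2(1-\gamma)\frac rf\geq2(1-\gamma)-\frac{2u^2}{f(f+r)}
\geq2(1-\gamma)-\frac{u^2}{b^2}.
\]
As $1+f\leq2$, formula \eqref{det} gives $D\geq u^2(s^2f^2-m\kappa)$. This is nonnegative because $m\leq f^2$ and $\kappa<s^2$.

{\it Case $f\geq1$.} Here $k_2\leq2(1-\gamma)$, so $C_2\geq m-2\kappa=\kappa^2+s^2>0$. Since $1+f=2+\kappa$ and $\gamma^2\leq f^4$, formula \eqref{det} gives
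\[
D\geq s^2f^2u^2-2\kappa m\,\gamma b^2\big(r^{-3}-1\big).
\]
If $r\geq1$, then $D\geq0$. If $r<1$, then $2\kappa\leq f^2-1\leq u^2$, $m\leq f^2$, and
\[
\gamma b^2\big(r^{-3}-1\big)\leq\frac{1-b^3}{1+b}\leq1-b^2=s^2 .
\]
So $D\geq0$ in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We begin with \eqref{trace}. Set
\[
\ell=\Big(\int_0^1\frac{dt}{b(t)^2}\Big)^{-1},\qquad
g(c)=\ell\int_0^c\frac{dt}{b(t)^2}-c,\qquad
\gamma=\frac{c\,g(c)}{1-c^2}.
\]
Then $\ell$ is a positive constant, $g$ is odd, $g(\pm1)=0$ and $b^2g'=\ell-b^2$. Lemmas \ref{secondvar}, \ref{flux} and \ref{transport} give
\begin{equation}\label{QT}
Q(F_1)+Q(F_2)=-\frac1{4a^2}\int_{\Sigma'}b^2\,T(\ell,\gamma)\,d\Sigma .
\end{equation}

Fix a point of $\Sigma'$, and let
\[
\ell_c=(1-|c|)\Big(\int_{|c|}^1\frac{dt}{b(t)^2}\Big)^{-1}
\]
be the harmonic mean of $b(t)^2$ over $[|c|,1]$. Since $b(t)$ increases on $[0,1]$, we have $\ell\leq\ell_c$ and $b^2\leq\ell_c$. Since $b(t)$ is convex, on $[|c|,1]$ it lies below the affine function with end values $b$ and $b(1)=1$. Integrating the inverse square of this affine function gives $\int_{|c|}^1b(t)^{-2}dt\geq(1-|c|)/b$, that is, $\ell_c\leq b$.

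Put $q=\ell/\ell_c\in(0,1]$. Then $g(|c|)=(1-|c|)(1-q)$, so $\gamma=(1-q)\gamma_c$ and
\[
(\ell,\gamma)=q\,(\ell_c,0)+(1-q)\,(0,\gamma_c),\qquad b^2\leq\ell_c\leq b .
\]
Because $T$ is affine in its parameters, Lemmas \ref{vertices} and \ref{third} imply
\begin{equation}\label{positive}
T(\ell,\gamma)\geq\frac q4\,T(b^2,0)\geq0 .
\end{equation}
Together with \eqref{QT}, this proves \eqref{trace}.

Suppose that equality holds in \eqref{trace}. By \eqref{positive} and continuity, every term in \eqref{squares} vanishes on $\Sigma'$. We have $V-W=(y-sf)(\alpha+\beta)$ and $\alpha+\beta=2\theta^1\neq0$, so $y=sf$. Then $V=0$ gives $\alpha=\beta=\theta^1$, and the last term in \eqref{squares} gives $f=1$. From $x=(\mu+s\nu)/b$ and \eqref{frame0} we obtain
\[
\cosh\dist(x,o)=x_0=\frac{f+sy}{b^2}=\frac{1+s^2}{1-s^2},\qquad
dz=\sigma\beta=\frac{2a}{b^2}\,dc .
\]
The resulting formulas for $x_0$ and $dz$ extend to $\Sigma$ by density. Since $\Sigma$ is connected, they are the equations \eqref{profile} up to a vertical translation. Thus $\Sigma$ is immersed into a vertical translate of $\mathcal S_H$. This immersion is a covering of a sphere, hence a diffeomorphism.

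It remains to determine the index. By Lemma \ref{secondvar}, $n(\Sigma)\geq1$ for every closed CMC surface. A rotational sphere is stable by Lemma \ref{spheres}, so its index is at most one. This proves (i).

For (ii), assume that $n(\Sigma)=1$, and let $\varphi_1>0$ be a first eigenfunction. The vector $\int_\Sigma\varphi_1F\,d\Sigma$ lies in the open future cone. The map $F$ is equivariant under the isometries of $\HH$, so after applying one of them we may assume that this vector is a multiple of $o$. Then $F_1$ and $F_2$ are orthogonal to $\varphi_1$. Since $\lambda_2\geq0$, we get $Q(F_1)\geq0$ and $Q(F_2)\geq0$. Therefore equality holds in \eqref{trace}, and $\Sigma$ is a rotational sphere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} U. Abresch and H. Rosenberg, {\it A Hopf differential for constant mean curvature surfaces in $\mathbb S^2\times\R$ and $\HH\times\R$}, Acta Math. {\bf 193} (2004), 141--174.

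\bibitem{BC} J. L. Barbosa and M. do Carmo, {\it Stability of hypersurfaces with constant mean curvature}, Math. Z. {\bf 185} (1984), 339--353.

\bibitem{BCE} J. L. Barbosa, M. do Carmo, and J. Eschenburg, {\it Stability of hypersurfaces of constant mean curvature in Riemannian manifolds}, Math. Z. {\bf 197} (1988), 123--138.

\bibitem{Bueno} A. Bueno, {\it Stable constant mean curvature disks with circular boundary in homogeneous three-manifolds}, arXiv:2610.08342.

\bibitem{EI} A. El Soufi and S. Ilias, {\it Second eigenvalue of Schr\"odinger operators and mean curvature}, Comm. Math. Phys. {\bf 208} (2000), 761--770.

\bibitem{FM} I. Fern\'andez and P. Mira, {\it Harmonic maps and constant mean curvature surfaces in $\HH\times\R$}, Amer. J. Math. {\bf 129} (2007), 1145--1181.

\bibitem{Hersch} J. Hersch, {\it Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A {\bf 270} (1970), 1645--1648.

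\bibitem{HH} W.-T. Hsiang and W.-Y. Hsiang, {\it On the uniqueness of isoperimetric solutions and imbedded soap bubbles in non-compact symmetric spaces, I}, Invent. Math. {\bf 98} (1989), 39--58.

\bibitem{Kapouleas} N. Kapouleas, {\it Compact constant mean curvature surfaces in Euclidean three-space}, J. Differential Geom. {\bf 33} (1991), 683--715.

\bibitem{KKS} N. Korevaar, R. Kusner, and B. Solomon, {\it The structure of complete embedded surfaces with constant mean curvature}, J. Differential Geom. {\bf 30} (1989), 465--503.

\bibitem{MPR} W. H. Meeks III, J. P\'erez, and A. Ros, {\it Stable constant mean curvature surfaces}, Handbook of Geometric Analysis, No. 1, International Press, 2008, 301--380.

\bibitem{NR} B. Nelli and H. Rosenberg, {\it Global properties of constant mean curvature surfaces in $\HH\times\R$}, Pacific J. Math. {\bf 226} (2006), 137--152.

\bibitem{Souam} R. Souam, {\it On stable constant mean curvature surfaces in $\mathbb S^2\times\R$ and $\HH\times\R$}, Trans. Amer. Math. Soc. {\bf 362} (2010), 2845--2857.

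\bibitem{TU} F. Torralbo and F. Urbano, {\it Compact stable constant mean curvature surfaces in homogeneous 3-manifolds}, Indiana Univ. Math. J. {\bf 61} (2012), 1129--1156.

\bibitem{Wente} H. C. Wente, {\it Counterexample to a conjecture of H. Hopf}, Pacific J. Math. {\bf 121} (1986), 193--243.

\end{thebibliography}

\end{document}
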